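\documentclass{article}
\usepackage{amsmath,amssymb,latexsym}

\newcommand{\prf}{\mathrm{prf}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathcal{T}}
\newenvironment{proof}{\noindent{\bf Proof: }}{\hfill$\Box$\medskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\title{Minimum Profile Problems below the $2^n$ Barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The profile $\prf(G)$ of a graph $G=(V,E)$ of order $n$ is the least
number of edges in an interval supergraph of $G$. Dynamic programming
over vertex subsets computes it in time $2^nn^{O(1)}$. We break this
barrier with a deterministic algorithm of running time $O(1.935^n)$.
The underlying counting argument also computes pathwidth in time
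$O(1.864^n)$, improving on $O(1.89^n)$. Using the recent
subexponential satisfiability algorithms, we further show that the
excess $\prf(G)-|E|$ can be approximated within a factor $1+o(1)$ in
time $2^{o(n)}$. Finally, we show that breaking the $2^n$ barrier for
weighted linear arrangement would also break it for systems of $o(n)$
Boolean constraints of logarithmic arity.
\end{abstract}

\section{Introduction}

Throughout, $G=(V,E)$ is a graph of order $n$. For $A\subseteq V$, the
set $N[A]$ consists of the vertices that lie in $A$ or have a neighbor
in $A$, and $N(A)=N[A]\setminus A$. We write $A+v$ for $A\cup\{v\}$.
The notation $O^*$ hides polynomial factors, and logarithms are binary.
For an {\em ordering} of $G$, that is, a bijection
$\alpha:V\to\{1,\dots,n\}$, put
$$\prf_\alpha(G)=\sum_{v\in V}\bigl(\alpha(v)-\min\alpha(N[v])\bigr).$$
The least possible value is the {\em profile} $\prf(G)$, and an
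ordering attaining it is {\em optimal}. Billionnet \cite{Bil} proved
that $\prf(G)$ is the least number of edges in an interval supergraph
of $G$. Hence the following NP-hard problem, which comes from the
storage of sparse matrices, is also known as Interval Graph Completion.
\begin{quote}
{\bfseries Minimum Profile Problem} (MPP)\\
\emph{Instance:} A graph $G$.\\
\emph{Task:} Find an optimal ordering of $G$.
\end{quote}

Gutin, Szeider and Yeo \cite{GSY} reduced the question whether a
connected graph has profile at most $n-1+k$ to a kernel with $12k+6$
vertices. They solved the kernel by trying all orderings, and they left
open the complexity of the following stronger parameterization.
\begin{quote}
{\bfseries Profile Above Guaranteed Value} (PAGV)\\
\emph{Instance:} A graph $G=(V,E)$. \emph{Parameter:} An integer $k$.\\
\emph{Question:} Is $\prf(G)\le |E|+k$?
\end{quote}
PAGV is now known to be fixed-parameter tractable \cite{VHPT}, to be
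solvable in time $k^{O(\sqrt k)}n^{O(1)}$ \cite{BFPP}, and to have a
polynomial kernel \cite{SBX}. These results do not help when $k$ is of
order $n^2$. For MPP in general, the best earlier bound we know of is
$O^*(2^n)$, obtained by dynamic programming over subsets \cite{BFKKT}.
See \cite{BFIS} for a recent account of this barrier for ordering
problems.

Our main result, Theorem \ref{main}, is that MPP can be solved in time
$O(1.935^n)$. For {\em pathwidth}, where one minimizes the clique
number of the interval supergraph, the barrier was broken by Suchan
and Villanger \cite{SV}, and Kitsunai et al.\ \cite{KKKTT} reached
$O(1.89^n)$, even for digraphs. Those algorithms use greedy moves that
are harmless for a maximum but not for a sum, so they do not apply to
MPP. Our method does apply to pathwidth of graphs and gives
$O(1.864^n)$ (Theorem \ref{pw}).

We combine two algorithms. If many vertices of $G$ can be covered by
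disjoint short paths, then an optimal solution is assembled from two
halves, both found in an exponentially small family of sets (Section
\ref{secpaths}). Otherwise $G$ has a large independent set with few
neighbors, and this set can be left out of the dynamic programming
(Section \ref{secind}). A similar choice between a large matching and
a small vertex cover was used for scheduling by Cygan et al.\
\cite{CPPW}.

Recent preprints of OpenAI \cite{OAI} and of Anthropic (see \cite{KKN})
refute the Exponential Time Hypothesis, so one may now hope to solve
MPP in time $2^{o(n)}$. We do not achieve this. We do show that time
$2^{o(n)}$ suffices to approximate the parameter of PAGV within a
factor $1+o(1)$ (Theorem \ref{approx}). This is the only one of our
results that depends on those preprints. Section \ref{secla} gives an
obstacle to extending Theorem \ref{main} to weighted linear
arrangement.

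\section{Preliminary Results}

Sets $A,B\subseteq V$ are {\em separated} if $N[A]\cap B=\emptyset$;
this relation is symmetric. A {\em state} of $G$ is a partition
$(A,X,B)$ of $V$, possibly with empty parts, in which $A$ and $B$ are
separated. The vertices of $X$ are {\em open}. A {\em step} either
{\em opens} a vertex, moving it from $B$ to $X$, or {\em closes} a
vertex, moving it from $X$ to $A$. A {\em sweep} is a sequence of
states that leads from $(\emptyset,\emptyset,V)$ to
$(V,\emptyset,\emptyset)$ by single steps.

Two vertices {\em meet} in a sweep if both are open in some state. The
requirement that $A$ and $B$ stay separated says precisely that
adjacent vertices meet. The {\em cost} of a sweep is the number of
pairs that meet. Reading a sweep backwards, with $A$ and $B$
interchanged, gives a sweep of the same cost.

Fix a numbering of $V$. For an ordering $\alpha$, let
$v_i=\alpha^{-1}(i)$ and $S_i=\{v_1,\dots,v_i\}$. The {\em sweep of
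$\alpha$} does the following for $i=1,\dots,n$: it opens the vertices
of $N[v_i]$ not yet opened, in the order of the fixed numbering, and
then closes $v_i$. This leads to the state
$(S_i,N(S_i),V\setminus N[S_i])$.

\begin{lemma}\label{sweep}
The sweep of $\alpha$ has cost $\prf_\alpha(G)=\sum_i|N(S_i)|$, and no
sweep that closes the vertices in the order $\alpha$ is cheaper. Thus
$\prf(G)$ is the minimum cost of a sweep.
\end{lemma}
\begin{proof}
We have $v\in N(S_i)$ exactly when $\min\alpha(N[v])\le i<\alpha(v)$,
which gives the formula. Charge each pair that meets to its vertex
that is closed first. The charge of $v_i$ is the size of the open set
just after $v_i$ is closed. This set always contains $N(S_i)$, and it
equals $N(S_i)$ in the sweep of $\alpha$.
\end{proof}

For $A\subseteq V$, let $f(A)$ be the minimum, over all linear orders
of $A$, of the sum of $|N(S)|$ over the prefixes $S$ of the order.
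Neighborhoods are taken in $G$. Then
\begin{equation}\label{rec1}
f(\emptyset)=0,\qquad f(A)=|N(A)|+\min_{v\in A}f(A\setminus\{v\}).
\end{equation}

\begin{lemma}\label{glue}
The minimum cost of a sweep through a state $(A,X,B)$ is
$f(A)+\binom{|X|}{2}+f(B)$.
\end{lemma}
\begin{proof}
In such a sweep all pairs in $X$ meet, and no vertex of $A$ meets a
vertex of $B$. By the charging above, at least $f(A)$ of the pairs
that meet contain a vertex of $A$. By reversal, at least $f(B)$ contain
a vertex of $B$.

To attain these bounds, close the vertices of $A$ in an order attaining
$f(A)$, opening vertices only when necessary, and then open the rest of
$X$. Finish with the reverse of the same construction for $B$.
\end{proof}

A {\em short path} is a path, not necessarily induced, with two or
three vertices.

\begin{lemma}\label{pack}
In polynomial time one can find disjoint short paths in $G$, covering
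$m$ vertices say, and an independent set $I$ with $|I|-|N(I)|\ge n-m$.
\end{lemma}
\begin{proof}
Form a bipartite graph on two copies of $V$ by joining the first copy
of $u$ to the second copy of $v$ whenever $uv\in E$. Compute a maximum
matching $M$. K\"onig's theorem yields, in polynomial time, a set
$S\subseteq V$ with $|S|-|T|=n-|M|$, where $T$ is the set of all
vertices having a neighbor in $S$. The set $I=S\setminus T$ is
independent and $N(I)\subseteq T\setminus S$. Hence
$|I|-|N(I)|\ge n-|M|$.

The edges of $G$ underlying $M$ form a subgraph of maximum degree at
most 2 with at least $|M|$ non-isolated vertices. As long as possible,
delete an edge both of whose ends have degree 2. No vertex becomes
isolated, and in the end all nontrivial components are short paths. So
$m\ge|M|$.
\end{proof}

\section{Short paths}\label{secpaths}

Put $\gamma=1.8636$. Then $\gamma^2>2\sqrt3>3$ and
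$\gamma^3>2+2\sqrt5$.

\begin{lemma}\label{family}
Suppose that we are given disjoint short paths covering $m$ vertices of
$G$. Then there is a family $\F$ of subsets of $V$, with a
polynomial-time membership test, such that
(a) $\F$ is closed under taking subsets;
(b) of any two separated sets, at least one is in $\F$;
(c) $|\F|\le\gamma^m2^{n-m}$.
\end{lemma}
\begin{proof}
For $A\subseteq V$ and each given path $P$ we define a number
$\pi_P(A)$. If $P$ has two vertices, it is $\sqrt3$ when $A$ misses
$P$, and $1/\sqrt3$ otherwise. If $P$ has three vertices, it is
$\sqrt5$ when $A$ misses $P$, it is $1$ when $A\cap V(P)$ is a single
end of $P$, and it is $1/\sqrt5$ otherwise. Let
$$\pi(A)=\prod_P\pi_P(A),\qquad \F=\{A\subseteq V:\ \pi(A)\ge1\}.$$
Membership is easy to test, as $\pi(A)^2$ is rational. Enlarging $A$
increases no factor, which gives (a).

Let $A$ and $B$ be separated. If $\pi_P(A)<1$, then
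$V(P)\subseteq N[A]$, so $B$ misses $P$ and $\pi_P(A)\pi_P(B)=1$. The
same holds if $\pi_P(B)<1$. Hence $\pi(A)\pi(B)\ge1$, which gives (b).

The sum of $\pi_P$ over the subsets of $V(P)$ is
$\sqrt3+3/\sqrt3=2\sqrt3$ for two vertices and
$\sqrt5+2+5/\sqrt5=2+2\sqrt5$ for three. Therefore
$|\F|\le\sum_{A\subseteq V}\pi(A)\le\gamma^m2^{n-m}$.
\end{proof}

\begin{theorem}\label{alg1}
Given disjoint short paths covering $m$ vertices of $G$, an optimal
ordering can be found in time $O^*(\gamma^m2^{n-m})$.
\end{theorem}
\begin{proof}
Take $\F$ from Lemma \ref{family}. By (a), we can list $\F$ in order of
increasing size and tabulate $f$ on it using (\ref{rec1}), in time
$O^*(|\F|)$. If $V\in\F$, then $\prf(G)=f(V)$. Otherwise consider all
$A\in\F$ and $v\notin A$ for which $B=V\setminus N[A+v]$ lies in $\F$,
and minimize
$$f(A)+\binom{n-|A|-|B|}{2}+f(B).$$
By Lemma \ref{glue}, each of these numbers is the cost of a sweep.

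Let $\alpha$ be optimal, and let $i$ be the least index with
$S_i\notin\F$. Then $A=S_{i-1}$ is in $\F$, and so is
$B=V\setminus N[S_i]$, by (b). Just before it closes $v_i$, the sweep
of $\alpha$ is in the state $(A,V\setminus(A\cup B),B)$. By Lemma
\ref{glue}, our minimum is therefore $\prf(G)$. A corresponding sweep
is recovered from the table, and its closing order is optimal by Lemma
\ref{sweep}.
\end{proof}

\section{Independent sets}\label{secind}

In this section $G$ has no isolated vertices and $I$ is an independent
set. Put $K=N(I)$, $R=V\setminus N[I]$ and $H=G-I$.

We work with states of $H$ only, as Chapelle et al.\ \cite{CLTV} did
for pathwidth. For the profile, a vertex of $I$ whose neighbors are all
open should wait for the cheapest moment, and a state of $H$ does not
tell whether that moment has passed. Bliznets et al.\ \cite{BFPP} met
the same difficulty, and we follow them in indexing the table by pairs
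of positions.

Let $\sigma=(A,X,B)$ be a state of $H$. A vertex $u\in I$ {\em crosses}
$\sigma$ if it has neighbors in both $A$ and $B$, and it {\em fits}
$\sigma$ if $N(u)\subseteq X$. Let $L(\sigma)$ consist of $X$ and the
vertices that cross $\sigma$. The {\em price} of a step from $\sigma$
to $\sigma'$ is
$$\binom{|L(\sigma)\cup L(\sigma')|}{2}-\binom{|L(\sigma)|}{2}.$$

A {\em segment} is a sequence of at least two states of $H$ linked by
single steps. The states of a segment that a given vertex fits are
consecutive. Call $u\in I$ {\em internal} to a segment if it fits some
state of the segment, but neither the first nor the last. The {\em
value} of the segment is
$$\sum_{\mbox{\scriptsize steps}}\mbox{price}\ +
\sum_{u\ \mbox{\scriptsize internal}}
\min\{|L(\tau)|:\ \tau\mbox{ is in the segment and }u\mbox{ fits }\tau\}.$$

\begin{lemma}\label{value}
(i) A sweep of $H$ of value $c$ can be extended in polynomial time to a
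sweep of $G$ of cost $c$.

(ii) Deleting $I$ from a sweep of $G$ of cost $c$ leaves a sweep of $H$
of value at most $c$.
\end{lemma}
\begin{proof}
Consider a sweep $\sigma_0,\sigma_1,\dots$ of $H$, where step $t$ leads
from $\sigma_{t-1}$ to $\sigma_t$. For $u\in I$, let $p(u)$ be the
first step that closes a neighbor of $u$, and $q(u)$ the last step that
opens one. If $p(u)<q(u)$, call $u$ {\em long}. It then crosses exactly
the $\sigma_t$ with $p(u)\le t<q(u)$ and fits no state. Otherwise $u$
is internal, fits exactly the $\sigma_t$ with $q(u)\le t<p(u)$, and
crosses no state.

Let $W_t=L(\sigma_{t-1})\cup L(\sigma_t)$. Each vertex lies in
$L(\sigma_t)$ for an interval of indices $t$. So a pair in $W_t$ lies
in an earlier $W_{t'}$ if and only if it lies in $L(\sigma_{t-1})$.
Hence the sum of the prices is the number of pairs contained in some
$W_t$.

(i) Carry out step $t$ by opening $L(\sigma_t)\setminus
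L(\sigma_{t-1})$ and then closing $L(\sigma_{t-1})\setminus
L(\sigma_t)$. The open set is now $L(\sigma_t)$. For each internal $u$,
choose a state $\sigma_t$ attaining its minimum; after step $t$, open
$u$ and close it at once. The number of pairs that meet is the value of
the sweep.

It remains to check that adjacent vertices meet. This is clear unless
one of them is a long vertex $u$. In that case $u\in W_t$ for
$p(u)\le t\le q(u)$. A neighbor of $u$ lies in $W_t$ from its opening
step, which is at most $q(u)$, to its closing step, which is at least
$p(u)$. The two ranges intersect.

(ii) In the sweep of $G$, every $u\in I$ is opened before step $p(u)$
and closed after step $q(u)$. So all of $W_t$ is open just after step
$t$ if this is an opening step, and just before it otherwise. Thus all
pairs counted by the prices meet.

An internal vertex $u$ is open at some moment between steps $q(u)$ and
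$p(u)$. It fits the state $\sigma_t$ of $H$ at that moment, and all of
$L(\sigma_t)$ is then open. This gives $|L(\sigma_t)|$ further pairs
that meet. No pair is counted twice, because the sets $L(\sigma_t)$
contain no internal vertices.
\end{proof}

Call a state $(A,X,B)$ of $H$ {\em normal} if
$$(A\cup X)\cap R=(N[A]\cup Z)\cap R,$$
where $Z$ is a possibly empty initial part, in the fixed numbering, of
$N[v]$ for some $v\in V$. Vertices of $I$ have no neighbors in $R$.
Hence deleting $I$ from the sweep of an ordering leaves only normal
states. By Lemmas \ref{sweep} and \ref{value}, $\prf(G)$ is the minimum
value of a sweep of $H$ all of whose states are normal.

\begin{theorem}\label{alg2}
An optimal ordering of $G$ can be found in time
$O^*(10^{|K|}4^{|R|})$.
\end{theorem}
\begin{proof}
For distinct states write $(A,X,B)\prec(A',X',B')$ if $A\subseteq A'$
and $B\supseteq B'$. For normal states $\sigma\prec\sigma'$, let
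$D(\sigma,\sigma')$ be the least value of a segment of normal states
from $\sigma$ to $\sigma'$, or $\infty$ if there is none. If the two
states are one step apart, this is the price of the step. Otherwise we
claim that
\begin{equation}\label{rec2}
D(\sigma,\sigma')=\min_\tau\bigl(D(\sigma,\tau)+D(\tau,\sigma')
+\nu(\sigma,\tau,\sigma')\,|L(\tau)|\bigr).
\end{equation}
Here $\tau$ ranges over the normal states with
$\sigma\prec\tau\prec\sigma'$, and $\nu(\sigma,\tau,\sigma')$ counts
the vertices of $I$ that fit $\tau$ but neither $\sigma$ nor $\sigma'$.

Split a segment from $\sigma$ to $\sigma'$ at an intermediate state
$\tau$. Since the states that a vertex fits are consecutive, the
internal vertices fall into three disjoint classes: those internal to
the first part, those internal to the second part, and those counted by
$\nu$. A vertex of the first two classes contributes the same amount to
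the segment as to its part. A vertex of the third class contributes at
most $|L(\tau)|$. Concatenating two optimal segments therefore proves
``$\le$'' in (\ref{rec2}). For ``$\ge$'', split an optimal segment at
an intermediate state with the least $|L(\tau)|$. Then every vertex of
the third class contributes exactly $|L(\tau)|$.

We evaluate (\ref{rec2}) in order of the number of steps between
$\sigma$ and $\sigma'$. A triple $\sigma\prec\tau\prec\sigma'$ of
normal states is determined by the following data:
\begin{itemize}
\item for each vertex of $K$, its three positions, which form one of 10
monotone sequences over $B,X,A$;
\item for each vertex of $R$, the number of the three states in which
it is closed, which gives 4 choices;
\item the three sets $Z$, which give $n^{O(1)}$ choices.
\end{itemize}
So all triples can be listed within the stated time. An optimal
ordering is recovered from the table using Lemma \ref{value} (i).
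\end{proof}

\section{Exact algorithms}

\begin{theorem}\label{main}
MPP can be solved deterministically in time $O(1.935^n)$.
\end{theorem}
\begin{proof}
Isolated vertices can be placed last at no cost, so assume that there
are none. Take the short paths, $m$ and $I$ from Lemma \ref{pack}. In
the notation of Section \ref{secind},
$$10^{|K|}4^{|R|}\le4^{2|K|+|R|}=4^{n-|I|+|K|}\le4^m.$$
If $m\le0.476n$, apply Theorem \ref{alg2} and note that
$4^{0.476}<1.9346$. Otherwise apply Theorem \ref{alg1} and note that
$2(\gamma/2)^{0.476}<1.934$.
\end{proof}

The pathwidth of $G$ equals $\min_\alpha\max_i|N(S_i)|$ \cite{Kin}. For
this parameter the vertices of $I$ can be placed greedily, as in
\cite{SV,KKKTT}, and we obtain a smaller base.

\begin{theorem}\label{pw}
The pathwidth of a graph can be computed deterministically in time
$O(1.864^n)$.
\end{theorem}
\begin{proof}
We decide whether the pathwidth is at most $w$. Call a set {\em
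feasible} if it has a linear order whose prefixes $S$ all satisfy
$|N(S)|\le w$. The arguments for Lemmas \ref{sweep} and \ref{glue} give
two facts. The pathwidth is at most $w$ if and only if some sweep never
has more than $w+1$ open vertices. A state $(A,X,B)$ lies on such a
sweep if and only if $A$ and $B$ are feasible and $|X|\le w+1$. We also
use the following observation.
\begin{quote}
(*) A feasible set $A$ stays feasible when vertices without neighbors
in $A$ are removed from it.
\end{quote}
Indeed, the neighborhoods of the prefixes can only shrink.

Start with $I=\emptyset$ and apply Lemma \ref{pack} to $G[R]$, where
$R=V\setminus N[I]$. If the short paths do not cover $R$, add the
independent set found to $I$ and repeat. In the end $I$ is independent,
$K=N(I)$ satisfies $|K|\le|I|$, and $R$ is covered by disjoint short
paths. Let $\F$ be the family of Lemma \ref{family} for $G[R]$.

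Put $\cl(A)=A\cup\{u\in I: N(u)\subseteq N[A]\}$. This set is
determined by $A\setminus I$ and $N[A]\cap K$, and
$\cl(\cl(A)+v)=\cl(A+v)$. Adding a vertex of $\cl(A)$ to a set
$S\supseteq A$ does not enlarge $N(S)$.

Generate a family $\T$ from $\cl(\emptyset)$ by the following rule: if
$A\in\T$, $|N(A+v)|\le w$ and $(A+v)\cap R\in\F$, then put $\cl(A+v)$
into $\T$. All members of $\T$ are feasible. By induction on prefixes,
$\T$ contains $\cl(A)$ for every feasible $A$ with $A\cap R\in\F$.
Moreover, $|\T|\le3^{|K|}\gamma^{|R|}\le\gamma^n$. It thus suffices to
show that the pathwidth is at most $w$ if and only if there are
$A\in\T$ and $v\in V$ with
$$|N(A+v)|\le w\quad\mbox{and}\quad\cl(B)\in\T,\quad
\mbox{where }B=V\setminus N[A+v].$$

Suppose that such $A$ and $v$ exist. Then $A+v$ is feasible. Let
$u\in\cl(B)\setminus B$. Its neighbors lie in $N[B]$, so none of them
is in $A+v$. As $u\notin B$, this forces $u\in A+v$. Hence $u$ has no
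neighbor in $B$, and so none in $\cl(B)$. By (*), $B$ is feasible, and
the state $(A+v,N(A+v),B)$ lies on a sweep as required.

Conversely, let $\alpha$ satisfy $|N(S_i)|\le w$ for all $i$. Take the
least $i$ with $S_i\cap R\notin\F$, or $i=n$ if there is none. Put
$A=\cl(S_{i-1})\in\T$ and $v=v_i$, so that
$|N(A+v)|\le|N(S_i)|\le w$. The set $B^*=V\setminus N[S_i]$ is
feasible, and $B^*\cap R\in\F$ by Lemma \ref{family}. We have
$B=B^*\setminus A$, and the vertices of $B^*\cap A$ have all their
neighbors in $N[S_{i-1}]$. By (*), $B$ is feasible, so $\cl(B)\in\T$.
\end{proof}

\section{Approximation}

We use the following theorem of Koana, Kumabe and Nederlof, which rests
on the new satisfiability algorithms. Our reduction to it is
deterministic.

\begin{theorem}\cite{KKN}\label{box}
Given sets of size at most $k$ in a universe of size $N$, the minimum
size of a set cover can be computed in time
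$2^{O(kN\log\log N/\sqrt{\log N})}$.
\end{theorem}

It follows that a Boolean circuit of size $s$ and fan-in 2 can be
tested for satisfiability in time $2^{O(s\log\log s/\sqrt{\log s})}$.
To see this, convert it in the standard way to a CNF formula of size
$O(s)$ in which each variable occurs at most three times. Take the
variables and clauses as the universe. For each literal, form the set
consisting of its variable and the clauses containing the literal. The
formula is satisfiable if and only if there is a cover with as many
sets as variables. A satisfying input can then be found bit by bit.

Let $b=2^h$. A {\em labelling} is a pair of maps
$l,r:V\to\{0,\dots,b-1\}$ such that
\begin{equation}\label{ineq}
l(u)\le r(v)\quad\mbox{for all }v\in V\mbox{ and }u\in N[v].
\end{equation}
It defines a sweep: for $t=0,\dots,b-1$, open the vertices with
$l(v)=t$ and then close those with $r(v)=t$. The cost of this sweep is
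$\binom n2-|\{(u,v):r(u)<l(v)\}|$, which depends only on the multisets
of values of $l$ and $r$.

\begin{lemma}\label{round}
Some labelling has cost at most $\prf(G)+2n^2/b$.
\end{lemma}
\begin{proof}
Cut the steps of a cheapest sweep into $b$ consecutive groups of at
most $\lceil2n/b\rceil$ steps. Let $l(v)$ and $r(v)$ be the groups in
which $v$ is opened and closed. If $u$ was closed before $v$ was
opened, they meet in the new sweep only if $r(u)=l(v)$. For each $u$
there are at most $2n/b$ such vertices $v$.
\end{proof}

There may be too many inequalities (\ref{ineq}) for Theorem \ref{box}.
We discard most of them by applying the branching of Kleitman and
Winston \cite{KW} to one binary digit at a time. The sparsification in
\cite{KKN} also builds on this container method.

\begin{lemma}\label{sparse}
Let $d\ge1$ be an integer. In time $O^*((ed)^{nh/d})$ one can list at
most $(ed)^{nh/d}$ systems whose solutions together are exactly the
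labellings. Each system consists of an upper bound for every $l(u)$, a
lower bound for every $r(v)$, and at most $dhn$ of the inequalities
(\ref{ineq}).
\end{lemma}
\begin{proof}
A {\em task} is a triple $(J,P,Q)$, where $J$ is an interval of labels
and $P,Q\subseteq V$. In every branch we maintain bounds, retained
inequalities and tasks with the following properties.
\begin{itemize}
\item[(a)] The sets $P$ of different tasks are disjoint, and so are the
sets $Q$.
\item[(b)] In each task, the bounds give $l(u)\le\max J$ for $u\in P$
and $r(v)\ge\min J$ for $v\in Q$.
\item[(c)] Each inequality $l(u)\le r(v)$ of (\ref{ineq}) is retained,
or follows from the bounds, or has $u\in P$ and $v\in Q$ for some task.
\end{itemize}
We start with the task $(\{0,\dots,b-1\},V,V)$. In each of $h$ rounds,
every task $(J,P,Q)$ is replaced by $(J_0,P_0,Q_0)$ and
$(J_1,P_1,Q_1)$, where $J_0$ and $J_1$ are the lower and upper halves
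of $J$. Initially $Q_0=Q$ and $P_0=P_1=Q_1=\emptyset$. We scan the
vertices $u\in P$ in turn.

If $|N[u]\cap Q_0|<d$, retain the inequalities between $u$ and this set
and put $u$ into $P_1$. Otherwise branch in two ways:
\begin{enumerate}
\item Impose $l(u)\le\max J_0$ and put $u$ into $P_0$.
\item Impose $r(v)\ge\min J_1$ for all $v\in N[u]\cap Q_0$, move these
vertices to $Q_1$, and put $u$ into $P_1$.
\end{enumerate}
Every labelling satisfies the new bounds of at least one branch.
Properties (a) and (b) are preserved. So is (c), because inequalities
between $P_0$ and $Q_1$ follow from the bounds, and those between $P_1$
and the final $Q_0$ have been retained. After $h$ rounds all intervals
are single labels. By (b) and (c), each resulting system implies
(\ref{ineq}).

Along a branch there are $nh$ scans, each retaining fewer than $d$
inequalities. By (a), option 2 is taken at most $n/d$ times per round.
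The scans at which it is taken determine the branch. So there are at
most $\sum_{j\le nh/d}\binom{nh}{j}\le(ed)^{nh/d}$ systems.
\end{proof}

\begin{theorem}\label{approx}
Fix $c>0$. In time $2^{O(n(\log\log n)^3/(\log n)^{1/4})}$ one can find
an ordering $\alpha$ with
$$\prf_\alpha(G)-|E|\le\bigl(1+(\log n)^{-c}\bigr)\bigl(\prf(G)-|E|\bigr).$$
\end{theorem}
\begin{proof}
Let $k_0=n^2/\log^3n$. The algorithm of \cite{BFPP} solves PAGV for all
$k\le k_0$ in time $2^{O(n/\sqrt{\log n})}$. If $\prf(G)-|E|\le k_0$,
we use it to find a minimum interval supergraph, by repeatedly adding
an edge that leaves the profile unchanged. Sorting the intervals by
their right ends gives an optimal ordering.

Otherwise take the least $h$ with $b=2^h\ge2(\log n)^{c+3}$. By Lemmas
\ref{sweep} and \ref{round}, it suffices to find a cheapest labelling.
Divide $V$ into $\lceil n/b^2\rceil$ groups of at most $b^2$ vertices.
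We try all choices of the multisets of values of $l$ and of $r$ on each
group. There are $2^{O(nh/b)}$ choices, and each determines the cost.
We combine each choice with each system of Lemma \ref{sparse}, for
$d=\lceil(\log n)^{1/4}\rceil$.

A circuit with $O(ndh^2)$ gates checks that $l$ and $r$, written in
binary, satisfy the system. The multisets are checked by sorting each
group with Batcher's network \cite{Bat}. This takes $O(b^2h^2)$
comparators per group and $O(nh^3)$ gates in all. Since
$h=O(\log\log n)$, the circuit has size
$O(n(\log n)^{1/4}(\log\log n)^2)$. By Theorem \ref{box} it can be
solved within the stated time, and the number of circuits obeys the
same bound.
\end{proof}

\begin{remark}
Removing the error in this way would need $b$ polynomial in $n$, and
the circuits would then be too large for Theorem \ref{box}. Whether MPP
can be solved exactly in time $2^{o(n)}$ remains open.
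\end{remark}

\section{Linear arrangements}\label{secla}

If in Lemma \ref{sweep} we count the edges leaving $S_i$ instead of the
neighbors of $S_i$, we obtain linear arrangement. Its weighted form is
also solvable in time $O^*(2^N)$.
\begin{quote}
{\bfseries Weighted Linear Arrangement} (WLA)\\
\emph{Instance:} A graph of order $N$ with positive integer edge
weights $w_{uv}$, given in unary, and an integer $t$.\\
\emph{Question:} Is $\sum_{uv}w_{uv}|\alpha(u)-\alpha(v)|\le t$ for
some ordering $\alpha$?
\end{quote}
We show that WLA can express constraints of logarithmic arity with one
vertex per variable. Below, $x\in\{0,1\}^n$, $M$ is a nonempty set, and
$y:M\to\{0,\dots,|M|-1\}$ is a bijection.

\begin{lemma}\label{express}
Let $N=n+1+|M|$. Let $\Phi(x,y)$ be a linear combination of the
functions $1$, $x_i$, $x_ix_j$, $y(u)$, $x_iy(u)$, $y(u)^2$ and
$|y(u)-y(v)|$, with integer coefficients of absolute value $N^{O(1)}$.
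In polynomial time one can construct an instance of WLA of order $N$
that is a yes-instance if and only if $\min\Phi\le0$.
\end{lemma}
\begin{proof}
Take vertices $a_0,\dots,a_n$ together with $M$, and let
$U_i=\{a_i,\dots,a_n\}\cup M$ for $0\le i\le n+1$. Call $\alpha$ {\em
nested} if every $\alpha(U_i)$ is an interval. For a nested ordering
put $s_i=1$ if $a_i$ precedes $U_{i+1}$, and $s_i=-1$ otherwise. By
reversal we may assume $s_0=1$. Setting $x_i=(1+s_i)/2$ and
$y(u)=\alpha(u)-\min\alpha(M)$ identifies these orderings with the
pairs $(x,y)$.

Let $\mu(W)$ be the mean of $\alpha$ on $W$, and let $\delta_i(W)$ be
the mean of $|\alpha(a_i)-\alpha(v)|$ over $v\in W$. For nonempty
$W\subseteq U_{i+1}$ we have $\delta_i(W)=s_i(\mu(W)-\alpha(a_i))$.
Also $\mu(U_{j+1})-\mu(U_j)=s_j/2$. Hence, for $u\in M$,
\begin{align*}
s_is_j&=2\delta_i(U_{j+1})-2\delta_i(U_j)\qquad(i<j),\\
s_i\bigl(y(u)-(|M|-1)/2\bigr)&=\delta_i(\{u\})-\delta_i(M),\\
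y(u)^2-(|M|-1)y(u)+\tbinom{|M|}{2}&=\textstyle\sum_{v\in M}|\alpha(u)-\alpha(v)|.
\end{align*}
Taking $i=0$ gives the linear terms. So on nested orderings
$\Phi=c_0+\sum c_{uv}|\alpha(u)-\alpha(v)|$, with rational coefficients
of absolute value $N^{O(1)}$ computable in polynomial time.

Put $w'_{uv}=\lfloor N^3c_{uv}\rfloor$. The rounding lowers the
weighted sum by less than $N^3$. As $\Phi$ is an integer, $\Phi\le0$ is
equivalent to $\sum w'_{uv}|\alpha(u)-\alpha(v)|\le-N^3c_0$.

Finally, for each $i$ add a weight $\Gamma$ to all pairs in $U_i$,
where $\Gamma$ is the least integer above
$N^3|c_0|+N\sum|w'_{uv}|$. All weights become positive. The total
length of the pairs in $U_i$ is at least $\binom{|U_i|+1}{3}$, with
equality exactly when $\alpha(U_i)$ is an interval. So the threshold
$t=\lfloor\Gamma\sum_i\binom{|U_i|+1}{3}-N^3c_0\rfloor$ excludes all
orderings that are not nested, and it has the required property.
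\end{proof}

\begin{theorem}\label{hard}
Consider $q$ constraints on $n$ Boolean variables, each given by a
truth table on $r$ variables, where $4^r\le q$. One can construct
$2^{O(\log^2q)}$ instances of WLA of order $n+O(q)$, each in polynomial
time, such that the constraints are satisfiable if and only if one of
these is a yes-instance.
\end{theorem}
\begin{proof}
Let $b=2^r$ and number the constraints $0,\dots,q-1$. We build one
instance for each choice of $\lceil\log q\rceil$ vectors in
$\{0,1\}^r$. Let $m_j$ be the sum modulo 2 of the vectors selected by
the binary digits of $j$. Add $m_j$ modulo 2 to the variables of
constraint $j$, and read the result as a number
$g_j(x)\in\{0,\dots,b-1\}$. Then $g_j$ is an affine function of $x$,
and the constraint says $g_j(x)\in\Omega_j$ for a known set $\Omega_j$.

Fix $x$, and let $n_i$ count the indices $j$ with $g_j(x)=i$. For
random vectors and $j\ne j'$, we have $g_j(x)=g_{j'}(x)$ with
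probability $1/b$. So $\sum_i(n_i-q/b)^2$ has expectation $q-q/b$.
Hence, for some choice of vectors,
\begin{equation}\label{load}
n_i\le q/b+\sqrt q\le2q/b\quad\mbox{for all }i.
\end{equation}

Let $p=\lceil q/b\rceil+1$. The set $M$ has $2bp+1=O(q)$ elements,
among them $u_0,\dots,u_{q-1}$ and $z_0,\dots,z_{2b}$. Write
$d_{j,i}=|y(u_j)-y(z_i)|$. Let $\epsilon_i(g)$ be $1$ if $g\ge i$ and
$-1$ otherwise, and put
$$\Phi_j=\sum_{i=1}^{b-1}\bigl(d_{j,2i}-\epsilon_i(g_j)(y(u_j)-2ip)\bigr)
+\sum_{\substack{0\le i<b\\ i\notin\Omega_j}}
\bigl(d_{j,2i}+d_{j,2i+2}-2d_{j,2i+1}\bigr).$$
Let $\Phi=\sum_j\Phi_j+\Lambda\sum_i(y(z_i)-ip)^2$, where $\Lambda$ is
a polynomially bounded integer exceeding all values of
$|\sum_j\Phi_j|$. Since $\sum_i\epsilon_i(g)=2g-b+1$ and
$\sum_ii\,\epsilon_i(g)=g(g+1)-\binom b2$, Lemma \ref{express} applies
to $\Phi$.

If $\Phi\le0$, then $y(z_i)=ip$ for all $i$, so assume this. Then no
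$y(u_j)$ is a multiple of $p$, and every term of $\Phi_j$ is
nonnegative. Let $J_i$ be the open interval $(2ip,2(i+1)p)$. The first
sum in $\Phi_j$ vanishes exactly when $y(u_j)\in J_{g_j(x)}$. The term
of index $i$ in the second sum is positive exactly when
$y(u_j)\in J_i$. Thus $\Phi\le0$ implies $g_j(x)\in\Omega_j$ for all
$j$.

Conversely, let $x$ satisfy the constraints, and choose the vectors so
that (\ref{load}) holds. Put $y(z_i)=ip$. Each $J_i$ then has
$2(p-1)\ge2q/b$ free positions. So every $u_j$ can be placed in
$J_{g_j(x)}$, which gives $\Phi=0$.
\end{proof}

After padding with trivial constraints so that $q\ge n^{2/3}$, we obtain
the following.

\begin{corollary}
If WLA can be solved in time $O^*(c^N)$ for some $c>1$, then systems of
$o(n)$ constraints of arity at most $\frac13\log n$ on $n$ Boolean
variables can be solved in time $c^{n+o(n)}$.
\end{corollary}

Theorem \ref{box} does not cover such systems, whose circuits may have
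size $n^{1+\Omega(1)}$, and we know of no algorithm for them with
$c<2$. Our reduction needs the edge weights, so it leaves linear
arrangement of unweighted graphs open.

\begin{thebibliography}{99}

\bibitem{Bat} K.E. Batcher, Sorting networks and their applications.
Proc. AFIPS Spring Joint Computer Conference (1968), 307--314.

\bibitem{BFIS} M. Bentert, F.V. Fomin, T. Inamdar and S. Saurabh,
Exponential-time approximation (schemes) for vertex-ordering problems.
arXiv:2502.10909.

\bibitem{Bil} A. Billionnet, On interval graphs and matrice profiles.
RAIRO Rech. Op\'er. 20 (1986), 245--256.

\bibitem{BFPP} I. Bliznets, F.V. Fomin, M. Pilipczuk and M. Pilipczuk,
A subexponential parameterized algorithm for Interval Completion.
arXiv:1402.3473.

\bibitem{BFKKT} H.L. Bodlaender, F.V. Fomin, A.M.C.A. Koster, D.
Kratsch and D.M. Thilikos, A note on exact algorithms for vertex
ordering problems on graphs. Theory Comput. Syst. 50 (2012), 420--432.

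\bibitem{CLTV} M. Chapelle, M. Liedloff, I. Todinca and Y. Villanger,
Treewidth and pathwidth parameterized by the vertex cover number.
Discrete Appl. Math. 216 (2017), 114--129.

\bibitem{CPPW} M. Cygan, M. Pilipczuk, M. Pilipczuk and J.O.
Wojtaszczyk, Scheduling partially ordered jobs faster than $2^n$.
Algorithmica 68 (2014), 692--714.

\bibitem{GSY} G. Gutin, S. Szeider and A. Yeo, Fixed-parameter
complexity of minimum profile problems. arXiv:cs/0604095.

\bibitem{Kin} N.G. Kinnersley, The vertex separation number of a graph
equals its path-width. Inform. Process. Lett. 42 (1992), 345--350.

\bibitem{KKKTT} K. Kitsunai, Y. Kobayashi, K. Komuro, H. Tamaki and T.
Tano, Computing directed pathwidth in $O(1.89^n)$ time. Algorithmica 75
(2016), 138--157.

\bibitem{KW} D.J. Kleitman and K.J. Winston, On the number of graphs
without 4-cycles. Discrete Math. 41 (1982), 167--172.

\bibitem{KKN} T. Koana, S. Kumabe and J. Nederlof, Subexponential-time
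algorithms for $k$-Set Cover and Hamiltonicity via containers.
arXiv:2612.05927.

\bibitem{OAI} OpenAI, The Exponential Time Hypothesis is false.
Preprint, October 25, 2026.

\bibitem{SBX} Z. Sheng, T. Bai and M. Xiao, Polynomial kernels for
Interval Completion. arXiv:2610.10319.

\bibitem{SV} K. Suchan and Y. Villanger, Computing pathwidth faster
than $2^n$. Proc. IWPEC 2009, LNCS 5917, 324--335.

\bibitem{VHPT} Y. Villanger, P. Heggernes, C. Paul and J.A. Telle,
Interval completion is fixed parameter tractable. SIAM J. Comput. 38
(2009), 2007--2020.

\end{thebibliography}

\end{document}
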